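\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Normal Lagrangians over nilpotent groups: the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ben David, Ginosar and Meir proved that a non-degenerate cohomology class over a finite nilpotent group has a normal
Lagrangian when every $p$-Sylow subgroup has order less than $p^8$.
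We determine all the orders for which this conclusion holds.
At the prime $2$ the correct bound is $2^{12}$: every non-degenerate class over a $2$-group of smaller order has a
normal Lagrangian, and there is a class over a group of order $2^{12}$ which has none.
At every odd prime, including $3$, the bound $p^8$ is sharp.
The examples belong to families in which all normal isotropic subgroups have order at most
$|G|^{1/3+o(1)}$ for odd $p$, and at most $|G|^{2/5+o(1)}$ for $p=2$.
\end{abstract}

\maketitle

\section{Overview}

\subsection{}
A $p$-group of isometries of a symplectic space over $\F_p$ always stabilizes a Lagrangian subspace: one picks a fixed
vector $v\neq0$ and continues in $v^{\perp}/\la v\ra$. This paper deals with a non-commutative version of that fact,
in which a finite group carries the symplectic structure and acts on itself by conjugation.

Let $G$ be a finite group. A class $[c]\in H^2(G,\C^*)$ is {\it non-degenerate} if the twisted group algebra
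$\C^cG$ is simple. In that case $G$ is said to be {\it of central type}, and $|G|$ is a square.
A subgroup is {\it isotropic} if $[c]$ restricts trivially to it. For a non-degenerate class, the order of an isotropic
subgroup divides $\sqrt{|G|}$, and a normal isotropic subgroup is abelian
\cite[Proposition 1.2 and Lemma 2.2]{BGM}. An isotropic subgroup of order $\sqrt{|G|}$ is a {\it Lagrangian}.

The classes which have a normal Lagrangian $A$ can be described completely.
Extending a construction of Etingof and Gelaki \cite{EG}, Ben David and Ginosar \cite[Theorem A]{BG} showed that,
modulo inflation from $Q=G/A$, they correspond to the bijective classes in $H^1(Q,\check A)$ whose cup product with the
extension class of $G$ vanishes. Here $\check A=\Hom(A,\C^*)$. In particular, $Q$ is an involutive Yang--Baxter (IYB)
group. One would like to know how far this description reaches.

\begin{question}\label{q}
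For which $n$ does every non-degenerate class over every nilpotent group of order $n^2$ admit a normal Lagrangian?
\end{question}

\subsection{}
Ben David, Ginosar and Meir proved that it suffices for $n^2$ to be free of eighth powers \cite[Theorem 1.9]{BGM}.
For $p\geq5$ they found classes without a normal Lagrangian over groups of order $p^{12}$
\cite[Proposition 1.11]{BGM}.
For nilpotent symplectic Lie algebras in characteristic zero, Baues and Cort\'es \cite{BC} showed that Lagrangian ideals
exist in dimension less than eight, and they gave a counterexample in dimension eight.
Recently Bieliavsky, Gayral, Neshveyev and Tuset \cite{BGNT} applied the Lazard correspondence to an eight-dimensional
symplectic Lie algebra over a finite field of large enough characteristic, and obtained a non-degenerate class
with no normal Lagrangian. For large primes, the failure at order $p^8$ should therefore be credited to
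\cite{BC,BGNT}. None of these examples covers the primes $2$ and $3$.

\subsection{}
It turns out that the Lie algebra picture gives the wrong answer at the prime $2$.
Our main result is that the theorem of \cite{BGM} persists for the next two orders, $2^8$ and $2^{10}$.

\begin{theorem}\label{two}
Every non-degenerate class over a $2$-group of order less than $2^{12}$ admits a normal Lagrangian.
\end{theorem}

In the other direction we have the following examples.

\begin{proposition}\label{examples}
Let $d\geq2$ be even.
\begin{enumerate}
\item For every odd prime $p$ there is a non-degenerate class over a group of order $p^{3d+2}$ whose normal
isotropic subgroups have order at most $p^{d+1}$.
\item There is a non-degenerate class over a group of order $2^{5d+2}$ whose normal
isotropic subgroups have order at most $2^{2d+1}$.
\end{enumerate}
\end{proposition}

For $d=2$ the orders are $p^8$ and $2^{12}$. This leads to a complete answer to Question~\ref{q}.

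\begin{theorem}\label{main}
The following are equivalent for a positive integer $n$.
\begin{enumerate}
\item Every non-degenerate class over every nilpotent group of order $n^2$ admits a normal Lagrangian.
\item $n^2$ is divisible neither by $2^{12}$ nor by the eighth power of an odd prime.
\end{enumerate}
\end{theorem}

By \cite[Theorem A]{BG}, a nilpotent group of central type of such an order is an extension of an IYB group of order $n$
by an abelian normal subgroup of order $n$, and each of its non-degenerate classes comes, up to inflation, from a
bijective $1$-cocycle.

For groups of order $p^m$ with $m$ large, \cite[Proposition 3.2]{BGM} guarantees a normal isotropic subgroup of order
roughly $p^{\sqrt{2m}}$. By Proposition \ref{examples}, one cannot guarantee more than roughly $p^{m/3}$ for odd $p$, or
$2^{2m/5}$ for $p=2$. We do not determine the true rate of growth.

\subsection{}
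After the preliminaries of \S\ref{conj}, Theorem \ref{two} is proved in \S\ref{detect}.
We take a counterexample of order $2^{10}$ and study the centralizers, in the associated central extension, of
normal isotropic subgroups of order $8$. We first exclude large centralizers and then small ones.
The proof uses no classification of groups and no machine computation.
Searching for abelian normal subgroups by means of systems of alternating forms and fixed point counts is a classical
technique, see \cite{A,KJ}.
Proposition \ref{examples} and Theorem \ref{main} are proved in \S\ref{ex}.

\section{Abelian normal subgroups and their characters}\label{conj}

In this section $G$ is a $2$-group and $c$ is a normalized non-degenerate cocycle.
Let $\{U_g\}_{g\in G}$ be the standard basis of $\C^cG$, and let $E$ be the group of nonzero scalar multiples of the
$U_g$. The center of $E$ is $T=\C^*$, and $E/T=G$.
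Denote by $\cA_n$ the set of abelian normal subgroups $B\geq T$ of $E$ with $|B:T|=n$. As $T$ is divisible, such
a subgroup splits over $T$. Thus $B/T$ is a normal isotropic subgroup of $G$.

Centralizers $C(\cdot)$ are taken in $E$, and {\it invariant} means invariant under conjugation by $E$.
Since $E$ acts through a finite $2$-group, every nontrivial finite $2$-group on which it acts by conjugation has an
invariant involution. We use the same letter for an element and for its image in a section.
We write $x^y=y^{-1}xy=x[x,y]$. The identity $[x,y^2]=[x,y][x,y]^y$ shows that
\begin{equation}\label{inverts}
y \text{ inverts } [x,y] \text{ whenever } y^2 \text{ commutes with } x.
\end{equation}

For $B\in\cA_n$ put $\Omega(B)=\{b\in B\mid b^2=1\}$. Let $Y_B$ be the set of the $n$ homomorphisms $B\to T$ which
are the identity on $T$, and let $E_\lambda$ be the stabilizer of $\lambda\in Y_B$.
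Every character of $\Omega(B)$ which is nontrivial on $-1$ extends to a member of $Y_B$.

\begin{lemma}\label{clifford}
Let $B\in\cA_n$ and $\lambda\in Y_B$.
\begin{enumerate}
\item $E$ is transitive on $Y_B$, so that $|E_\lambda:B|=|G|/n^2$.
\item The center of $E_\lambda/\ker\lambda$ is $B/\ker\lambda$.
\item $C(B)$ is the kernel of the action of $E_\lambda$ on $B/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The simple $\C^cG$-module is faithful, so every member of $Y_B$ occurs in it.
By Clifford's theorem they form one orbit, and the $\lambda$-eigenspace is an irreducible $E_\lambda$-module.
Its dimension is $\sqrt{|G|}/n=\sqrt{|E_\lambda:B|}$. Hence coset representatives of $B$ in $E_\lambda$ act on it by
linearly independent operators, and (2) follows from Schur's lemma.
If $x\in E_\lambda$, $b\in B$ and $[b,x]\in T$, then $[b,x]=\lambda([b,x])=1$. This gives (3).
\end{proof}

The next lemma will be used constantly.

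\begin{lemma}\label{step}
Let $B\in\cA_n$ and $B_1=\la B,u\ra\in\cA_{2n}$.
\begin{enumerate}
\item The map $x\mapsto[u,x]$ is an equivariant homomorphism $C(B)\to\Omega(B)$ with kernel $C(B_1)$.
Its image, if nontrivial, contains $-1$.
\item If $x\in C(B)$ and $[u,x]\neq-1$, then $x$ fixes a member of $Y_{B_1}$.
\item If $x\in C(B)\setminus C(B_1)$ and $x^2\in B_1$, then $x^2\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coset $uB$ is invariant. So for $x\in C(B)$ the commutator $[u,x]$ lies in $B$, which is central in $C(B)$, and
$[u,x]^2=[u^2,x]=1$. Since $-1$ is the only invariant involution of $E$, we get (1).
The element $x$ fixes $\lambda\in Y_{B_1}$ exactly when $\lambda([u,x])=1$, which gives (2).
In (3), the centralizer of $x$ in $B_1$ is $B$.
\end{proof}

We recall two elementary facts. A finite abelian group with a non-degenerate alternating form is the direct product
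of two isomorphic groups. If all the elements outside a subgroup of index $2$ are involutions, then they invert that
subgroup, which is therefore abelian.

We also need some linear algebra. A subspace is called {\it isotropic} for an alternating bilinear map if the map
vanishes on it.

\begin{lemma}\label{linear}
Let a finite $2$-group act on finite $\F_2$-spaces $W$ and $\Omega$, and let $\varphi:\Lambda^2W\to\Omega$ be linear
and equivariant. Then $W$ has an invariant isotropic plane in each of the following cases.
\begin{enumerate}
\item $\dim W=3$ and $\varphi$ is not injective.
\item $\dim W=4$, and there is $0\neq z_0\in\Omega$ such that $\lambda\circ\varphi$ is non-degenerate for every
$\lambda\in\Omega^*$ with $\lambda(z_0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Isotropic planes correspond to nonzero decomposable vectors in $K=\ker\varphi$.
In case (1) all vectors are decomposable, and $K$ has a nonzero fixed vector.

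In case (2) the decomposable vectors are the zeros of the Pfaffian, a quadratic form on $\Lambda^2W$. Its polar form
is non-degenerate, and identifies the space of forms $\lambda\circ\varphi$ with $K^\perp$.
The function $\lambda\mapsto\Pf(\lambda\circ\varphi)$ is constant on an affine hyperplane, so its polar form vanishes
on the parallel linear hyperplane. Thus the polar form vanishes on a subspace of codimension at most $1$ in $K^\perp$.
It follows that $\dim K^\perp\leq4$, and that in case of equality $K^\perp$, and hence $K$, is degenerate.
So either $\dim K\geq3$, or $\dim K=2$ and $\Pf|_K$ is linear.
In both cases $\Pf|_K$ is given by a polynomial of degree less than $\dim K$, and so it has an even number of zeros.
The number of isotropic planes is therefore odd, and one of them is fixed.
\end{proof}

\section{Detecting Normal Lagrangians in 2-Groups}\label{detect}

\subsection{}
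It is enough to prove Theorem \ref{two} for $|G|=2^{10}$.
Indeed, give $G\times\Z_2^2$ the product of $[c]$ with the non-degenerate class of $\Z_2^2$.
The associated extension is generated by $E$ and two involutions $x,y$ which centralize $E$ and satisfy $[x,y]=-1$.
Suppose that it has an abelian normal subgroup $M\geq T$ with $|M:T|=2\sqrt{|G|}$.
Then $M_1=\la x\ra C_M(x)$ is an abelian normal subgroup with $|M_1:T|\geq|M:T|$, and it lies in $E\times\la x\ra$.
Hence $(M_1\cap E)/T$ is a normal Lagrangian of $G$.

For the rest of this section we assume, towards a contradiction, that
$$|G|=2^{10}\quad\text{and}\quad\cA_{32}=\emptyset.$$
For $B\in\cA_8$ put $W_B=C(B)/B$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Let $A\in\cA_{16}$ and $\mu\in Y_A$. Then $C(A)=A$, and $E_\mu/A$ is a Klein four-group acting faithfully on
$A/T$.
\item The set $\cA_8$ is not empty. For $B\in\cA_8$, the group $W_B$ is elementary abelian of order $2$, $4$ or $8$, and
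the commutator map $\Lambda^2W_B\to\Omega(B)$ has no invariant isotropic plane.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B\in\cA_n$ and $C(B)\neq B$, then an invariant involution of $C(B)/B$ extends $B$ to a member of $\cA_{2n}$.
Hence $C(A)=A$. The rest of (1) follows from Lemma \ref{clifford}, whose second part shows that $E_\mu/A$ is not cyclic.

For $n\leq8$, the $2$-Sylow subgroups of $\Aut(B/T)$ have order at most $8$, while $|E_\lambda:B|\geq16$.
So $C(B)\neq B$. Thus $\cA_8\neq\emptyset$, and each $B\in\cA_8$ lies in some $A\in\cA_{16}$.
By Lemma \ref{step}(1), $C(B)/A$ is elementary abelian, and by Lemma \ref{step}(3) so is $W_B$.
The pre-image of an invariant isotropic plane would belong to $\cA_{32}$.
Finally, if $|W_B|=16$, then $C(B)=E_\lambda$ for all $\lambda\in Y_B$, and Lemmas \ref{clifford}(2) and
\ref{linear}(2) provide such a plane.
\end{proof}

\subsection{}
We begin by excluding the largest of the three possible orders.

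\begin{proposition}\label{noteight}
No $B\in\cA_8$ satisfies $|W_B|=8$.
\end{proposition}

\begin{proof}
Suppose that $W=W_B$ has order $8$, and put $N=C(B)$.
By Lemmas \ref{basic} and \ref{linear}(1), the commutator subgroup $N'$ is equivariantly isomorphic to
$\Lambda^2W\simeq W^*$. Choose a basis $a,t,s$ of $W$ such that $\la a\ra$ and $P=\la a,t\ra$ are invariant. Then
$$z_0=[a,t],\qquad z_1=[a,s],\qquad z_2=[t,s]$$
is a basis of $N'$, and $z_0=-1$ because it is invariant.
Put $B_0=N'T\in\cA_4$, so that $\Omega(B_0)=N'$.
For $\lambda$ in $Y_{B_0}$ or $Y_B$, let $w_\lambda$ span the radical of the form $\lambda([\cdot,\cdot])$ on $W$.
Then $\lambda\mapsto w_\lambda$ is an equivariant bijection $Y_{B_0}\to W\setminus P$.
In particular, $E$ is transitive on $W\setminus P$.

\smallskip
{\it Step 1. For every $\lambda\in Y_B$, the group $E_\lambda$ centralizes $W$.}

We have $|E_\lambda:N|=2$. Suppose that $r\in E_\lambda\setminus N$ acts nontrivially on $W$.
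We may take $s=w_\lambda$. Then $r$ fixes $a$ and $s$ in $W$, so $t^r\in taB$.
Extend $\lambda$ to a character $\mu$ of $A=\la B,a\ra$. The subgroup $E_\mu$ has index $2$ in $E_\lambda$ and does not
contain $t$. So we may choose $r\in E_\mu$, and then $r^2\in A$ by Lemma \ref{basic}(1).
Since $(rt)^2\in r^2aB$, after replacing $r$ by $rt$ if necessary we have $r^2\in B$.

Take the representative $a=[t,r]$, and put $b=[s,r]\in B$. By \eqref{inverts}, $r$ inverts $a$ and $b$.
Let $\lambda'\in Y_B$ be any character fixed by $r$, and let $x\in N$ represent $w_{\lambda'}$. We claim that
\begin{equation}\label{signs}
\lambda'([x,r])=-1,\qquad \lambda'(a^2)=-1.
\end{equation}
Indeed, $[x,r]$ lies in $B$ and is inverted by $r$, so $\lambda'([x,r])=\pm1$. The value $1$ would make $x$ central in
$E_{\lambda'}=\la N,r\ra$ modulo $\ker\lambda'$, contrary to Lemma \ref{clifford}(2).
The second equality follows from $(t^2)^r=(ta)^2=-t^2a^2$.

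In particular $\lambda(b)=-1$. Choose a character $\nu$ of $B/T$ with $\nu(z_1)=-1$, and put
$\lambda'(y)=\lambda(y)\nu(yy^r)$. This character is fixed by $r$, and $\lambda'(b)=-1$.
From $z_1^r=z_1$ and $z_2^r=z_1z_2$ we get $\lambda'(z_1)=1$ and $\lambda'(z_2)=-1$, which means that $w_{\lambda'}=sa$.
But $[sa,r]=ba^{-2}$, so $\lambda'([sa,r])=1$. This contradicts \eqref{signs}.

\smallskip
{\it Step 2. The group $D=C(B_0)$ has index $4$ in $E$, and $V=D/B_0$ is elementary abelian of order $2^6$.}

Since $N'\simeq W^*$, the group $D$ is the centralizer of $W$, so it contains $E_\lambda$ for $\lambda\in Y_B$.
If $D=E_\lambda$, then the normal subgroup $D$ fixes all of $Y_B$, and we get $E_\lambda\leq N$, which is false.
Thus $|E:D|\leq4$, and $E/D$ acts regularly on the four points of $Y_{B_0}$.

Write $B=\la B_0,k\ra$. By Lemma \ref{step}(1), $[k,D]$ is an invariant plane in $N'$ which contains $z_0$.
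Its annihilator in $W$ is an invariant line in $P$, and we take this line as $\la a\ra$.
Then there are $h,r\in D$ with
$$[k,h]=z_0,\qquad [k,r]=z_1.$$
By Lemma \ref{step}(2), any $x\in D\setminus\la N,h\ra$ fixes some $\lambda\in Y_B$.
The group $E_\lambda/B=\la W,x\ra$ is abelian of order $16$ and rank at least $3$, and it carries a non-degenerate
alternating form. Hence it is elementary, and $x^2\in B_0$ by Lemma \ref{step}(3).
It follows that $\la N,h\ra/B_0$ is abelian and is inverted by $r$.
For $w\in N$ we now have $[w,h^2]=[w^2,h]\in\{\pm1\}$, because $w^2\in B$.
Since $h^2\in N$, and $|[N,y]|=4$ for all $y\in N\setminus B$, we get $h^2\in B$.
So $h^2$ and all the $w^2$ are elements of $B$ which commute with $h$, that is, they lie in $B_0$.

\smallskip
{\it Step 3. The Pfaffian.}

Write $V$ and $N'$ additively. The vectors $k,a,t,s,h,r$ form a basis of $V$, and the commutator map of $V$ is
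$\omega z_0+\beta_1z_1+\beta_2z_2$ for three alternating forms $\omega,\beta_1,\beta_2$.
The form $\beta_2$ is invariant. Expanding along $k$, we see that the Pfaffian of the commutator map is the cubic
\begin{equation}\label{pf}
z_0\big(z_0[s,r]+z_1[t,r]+z_2[a,r]\big)+z_1\big(z_0[s,h]+z_1[t,h]+z_2[a,h]\big)
\end{equation}
in the symmetric algebra of $N'$. It is invariant, since $E$ acts on $V$ with determinant $1$.
Setting $(z_0,z_1,z_2)=(1,\xi,\eta)$ we obtain a polynomial
$$f(\xi,\eta)=\Pf(\omega+\xi\beta_1+\eta\beta_2),$$
invariant under a triangular affine action of $E/D$ which is regular on $\F_2^2$.
Such an action includes $(\xi,\eta)\mapsto(\xi,\eta+1)$, and also $(\xi,\eta)\mapsto(\xi+1,\eta+\epsilon\xi)$ for some
$\epsilon\in\F_2$. The first substitution gives $f=f_0(\xi)+f_1(\xi)(\eta^2+\eta)$ with $\deg f_1\leq1$.
The second shows that $f_1$ is constant and that $f_0(\xi+1)+f_0(\xi)=\epsilon f_1(\xi^2+\xi)$. Consequently,
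\begin{equation}\label{shape}
f \text{ has no term } \xi\eta, \text{ and its cubic part is } \delta\xi^3,\text{ where }\delta=\epsilon f_1.
\end{equation}
By \eqref{pf}, $z_1[t,h]+z_2[a,h]\equiv\delta z_1^2$ modulo $z_0$.
Thus $[a,h]\equiv\gamma z_1$ and $[t,h]\equiv\delta z_1+\gamma z_2$ for some $\gamma\in\F_2$.
Replacing $h$ by $h+\gamma s$, we have
\begin{equation}\label{normal}
[a,h]\equiv0,\qquad [t,h]\equiv\delta z_1\pmod{z_0}.
\end{equation}
Put $R=\la k,a,t,h\ra\subset V$.

\smallskip
{\it Step 4. The case $\delta=1$.}

Here $f_1=1$, which by \eqref{pf} says that $\beta_2(a,r)=1$.
So $\beta_2$ is non-degenerate on $\la a,t,s,r\ra$, and it vanishes on $R$.
Its radical is therefore an invariant plane $\la k,h'\ra$ with $h'\in h+\la a,t\ra$.
As $k$ commutes with $N$, the map
$$W\to\la z_0,z_1\ra/\la z_0\ra,\qquad w\mapsto[w,h']$$
is an invariant linear form. It is constant on the orbit $W\setminus P$, so it vanishes on $P$.
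But by \eqref{normal} it does not vanish at $t$.

\smallskip
{\it Step 5. The case $\delta=0$.}

Now $\beta_1$ and $\beta_2$ vanish on $R$. The space $R$ is invariant, because it consists of all $v\in V$ with
$[v,\la k,a,t\ra]\subseteq\la z_0\ra$, and $\omega|_R$ is an invariant symplectic form.
For $\sigma\in V/R$ define $u_1(\sigma),u_2(\sigma)\in R$ by
$$\beta_i(\sigma,v)=\omega(u_i(\sigma),v),\qquad v\in R,$$
and put $\theta(\sigma)=\omega(u_1(\sigma),u_2(\sigma))$.
The span of $u_1(\sigma)$ and $u_2(\sigma)$ is the orthogonal complement in $R$ of
$\{v\in R\mid[\sigma,v]\in\la z_0\ra\}$. So it depends equivariantly on $\sigma$, and $\theta$ is invariant.

Let $\sigma,\tau$ be a basis of the $\omega$-orthogonal complement of $R$ in $V$.
With respect to $\omega+\xi\beta_1+\eta\beta_2$, the orthogonal complement of $R$ is spanned by
$\sigma+\xi u_1(\sigma)+\eta u_2(\sigma)$ and $\tau+\xi u_1(\tau)+\eta u_2(\tau)$. Hence
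$$f=(\omega+\xi\beta_1+\eta\beta_2)(\sigma,\tau)
+\omega\big(\xi u_1(\sigma)+\eta u_2(\sigma),\,\xi u_1(\tau)+\eta u_2(\tau)\big).$$
The coefficient of $\xi\eta$ is $\theta(\sigma)+\theta(\tau)+\theta(\sigma+\tau)$, and it is zero by \eqref{shape}.
So $\theta$ vanishes at an odd number of nonzero vectors of $V/R$, and one of these, say $\sigma$, is invariant.
Extend $\la u_1(\sigma),u_2(\sigma)\ra$ to an invariant Lagrangian plane $L$ of $(R,\omega)$.
Then $[L,R+\la\sigma\ra]\subseteq\la z_0\ra$, so the vectors of the five-dimensional space $R+\la\sigma\ra$
which commute with $L$ form a subspace of dimension at least $3$.
The pre-image of $L$ is thus a member of $\cA_{16}$ which is not self-centralizing.
This contradicts Lemma \ref{basic}(1).
\end{proof}

Proposition \ref{noteight} and Lemma \ref{step}(1) immediately give the following.

\begin{corollary}\label{small}
\begin{enumerate}
\item If $B\in\cA_8$ is contained in $A\in\cA_{16}$, then $[A,C(B)]\leq\{\pm1\}$.
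\item Let $B_0\in\cA_4$, and let $u$ be an invariant involution of $C(B_0)/B_0$. Then
$|C(B_0)\cap C(u):B_0|\leq8$. Hence $|X:B_0|\leq8\,|[u,X]|$ whenever $B_0\leq X\leq C(B_0)$.
\end{enumerate}
\end{corollary}

\subsection{}
Next we construct a normal subgroup $N$ of index $8$ in $E$ and determine its structure.

\begin{lemma}\label{four}
There is $B\in\cA_8$ with $|W_B|=4$.
\end{lemma}

\begin{proof}
Take $B\in\cA_8$ and suppose that $|W_B|=2$, so that $A=C(B)=\la B,a\ra$ lies in $\cA_{16}$.
Let $X=C(B/T)$. The group $X/A$ embeds in $\Hom(B/T,T)$, and $|E:X|\leq8$.
Since $|E:A|=64$, we get $X/A\simeq\Hom(B/T,T)$, and $E$ induces a group of order $8$ on $X/A$.

For $x,y\in X$ we have $a^{xy}=a[a,y][a,x]\,[[a,x],y]$. As $X/A$ is abelian, $(x,y)\mapsto[[a,x],y]\in T$ is a
symmetric bimultiplicative form on $X/A$. It depends only on the coset $aB$, so it is invariant.
Its values are $\pm1$, because $[a,x]^2=[a^2,x]\in T$.
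If it were non-degenerate, then $X/A$ would be $\F_2^3$. But the isometry group of a non-degenerate symmetric form on
$\F_2^3$ has order $6$, which is not divisible by $8$.
So some $x\in X\setminus A$ has $[a,x]\in T$, that is, $C(A/T)\neq A$.

The group $C(A/T)/A$ embeds in $\Hom(A/T,T)$. The kernel of an invariant involution of this group is some
$B_1\in\cA_8$ with $C(B_1)>A$. By Proposition \ref{noteight}, $|W_{B_1}|=4$.
\end{proof}

Fix such a subgroup $B$, and put $H=C(B)$ and $F=H/B$. Choose a basis $a,t$ of $F$ with $a$ invariant.
Then $[a,t]=-1$. Thus $H'=\{\pm1\}$ and the center of $H$ is $B$.
If $\lambda\in Y_B$ and $\mu$ extends $\lambda$ to $\la B,a\ra$, then $E_\lambda=E_\mu H$.
So $E_\lambda/H$ is a Klein four-group, and it acts faithfully on $B/T$.

\begin{lemma}\label{squares}
Let $\lambda\in Y_B$ and $x\in E_\lambda$. If $x$ centralizes $F$, then $x^2\in B$.
Otherwise one of $x^2$, $(xt)^2$ lies in $B$.
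\end{lemma}

\begin{proof}
We know that $x^2\in H$. In the first case, for $y\in H$ the scalar $[y,x^2]$ equals
$\lambda([y,x])^2=\lambda([y^2,x])=1$, so $x^2$ is central in $H$.
In the second case the image of $x^2$ in $F$ is fixed by $x$, so it lies in $\la a\ra$, and $(xt)^2\in x^2aB$.
\end{proof}

Fix $\lambda\in Y_B$, and let $\Gamma$ be the group of automorphisms induced by $E$ on $B/T$.
If $B/T$ is not cyclic, then the $2$-Sylow subgroups of $\Aut(B/T)$ are dihedral of order $8$, and the center of
such a group lies in both of its four-subgroups. We can therefore choose $s\in E_\lambda\setminus H$ as follows.
\begin{enumerate}
\item[(a)] If $B/T\simeq\Z_8$, then $s$ acts on $B/T$ as the fifth power.
\item[(b)] If $B/T\simeq\Z_4\times\Z_2$, then $s$ acts on $B/T$ by inversion.
\item[(c)] If $B/T\simeq\Z_2^3$ and $|\Gamma|=8$, then $s$ induces the central involution of $\Gamma$.
\item[(d)] If $B/T\simeq\Z_2^3$ and $|\Gamma|=4$, then $s$ centralizes $F$.
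\end{enumerate}
In each case the image of $s$ is central in $\Gamma$, and its group $B_0/T$ of fixed points has index $2$ in $B/T$.
Thus $B_0\in\cA_4$, and $Z=[B,s]T$ is a member of $\cA_2$ contained in $B_0$.
By Lemma \ref{clifford}(3), $s$ centralizes $B_0$. Write $B=\la B_0,k\ra$ and $z=[k,s]$, so that
$\Omega(Z)=\{\pm1,\pm z\}$. Define
$$N=\{x\in C(B_0)\mid[k,x]\in Z\},\qquad R=\{x\in C(B_0)\mid[k,x]\in T\}.$$
By Lemma \ref{step}(1) these are normal subgroups, and $N/H\simeq\Omega(Z)$ equivariantly.
So $R=\la H,h\ra$ with $[k,h]=-1$, $N=\la R,s\ra$, and $|N:B_0|=32$.
Since $z$ is conjugate to $-z$, the cosets $sH$ and $shH$ are conjugate.
As $E$ acts on $F$ through a group of order at most $2$, it follows that $h$ centralizes $F$.

\begin{lemma}\label{centralizes}
The element $s$ centralizes $F$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{squares} we may assume that $s^2\in B$. Take the representative $a=[t,s]$, and put
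$A=\la B,a\ra\in\cA_{16}$. Then $s$ inverts $a$, and $(t^2)^s=-t^2a^2$. Therefore
\begin{equation}\label{asquare}
a^2=-[t^2,s]\in Z.
\end{equation}
So $A/B_0$ is a four-group and $[A,s]\leq Z$.
For one of $a_1=a$ and $a_1=ak$ we have $[a_1,s]=\pm1$, and then $s$ or $st$ centralizes $\la B_0,a_1\ra$.
By Corollary \ref{small}(1), this subgroup is not normal. Hence $k$ is the only invariant involution of $A/B_0$.

The element $s$ centralizes $A/B_0$, and so do its conjugates. Thus $h$ centralizes $A/B_0$.
If $h$ centralized the abelian group $H/B_0$, then $[H/B_0,N]=\la a\ra$ would be invariant. Therefore
$[t,h]\in kB_0$.

In $N/B$ the commutator $[h,s]\in F$ is inverted by $s$, so it lies in $\la a\ra$. Replacing $h$ by $ht$ if necessary,
we may assume that $\la A,h\ra/B$ is the center of the non-abelian group $N/B$ of order $16$. Then $h^2\in A$, and
$\la A,h\ra/B_0$ is an invariant abelian group whose subgroup of squares is $\la h^2\ra$.
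It follows that $h^2\in B$, and hence also $(ht)^2\in B$. By Lemma \ref{step}(3) both squares lie in $B_0$.
From $(ht)^2=h^2t^2[t,h]$ we now get $t^2\in kB_0$.

Consequently $[t,h]^2=[t^2,h]=-1$, so $B/T$ has an involution outside $B_0/T$. This rules out cases (a) and (b).
The squares of the abelian group $H/T$ then form an invariant subgroup of $B/T\simeq\Z_2^3$,
which by \eqref{asquare} is $\la t^2,z\ra$. So $\Gamma$ stabilizes two distinct planes, and this rules out (c).
In case (d), $s$ centralizes $F$ by definition.
\end{proof}

\begin{lemma}\label{elementary}
The group $N/B_0$ is elementary abelian. For every $\lambda_0\in Y_{B_0}$, the form $\lambda_0([\cdot,\cdot])$ is
non-degenerate on $\bar R=R/B_0$.
\end{lemma}

\begin{proof}
All of $N$ centralizes $F$. By Lemmas \ref{step} and \ref{squares}, every element of $N\setminus R$ has its square in
$B_0$. So $\bar R$ is abelian and is inverted by $s$.
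Pairing an element of the radical of $\lambda_0([\cdot,\cdot])$ successively with $k$, with $H$ and with $h$, we see that
it lies in $H$, in $B$ and in $B_0$. Hence the form is non-degenerate, and it remains to exclude $\bar R\simeq\Z_4^2$.

In that case $R'$ is cyclic of order $4$, and its involution, being invariant, is $-1$.
So the pre-image $A$ of the subgroup $\bar R^2$ of squares belongs to $\cA_{16}$, and $[A,R]\leq T$.
The homomorphism
\begin{equation}\label{iso}
A/B_0\to B_0/T,\qquad u\mapsto[u,s]
\end{equation}
is therefore equivariant. An invariant involution $u$ in its kernel would satisfy $[u,N]\leq\{\pm1\}$, contrary to
Corollary \ref{small}(2). Thus \eqref{iso} is an isomorphism.

Let $r\in E_\lambda\setminus N$. Since $r^2\in H$, the element $r$ acts on $\bar R$ by a matrix
$\rho\in SL_2(\Z/4\Z)$ with $\rho=\rho^{-1}$. Comparing entries gives $\rho=1+2\kappa$, where $\kappa\in M_2(\F_2)$ has
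trace zero. So $r$ centralizes $A/B_0$, hence $B_0/T$ by \eqref{iso}, and hence $B_0$.
Since $|E:C(B_0)|\geq4$, we get $C(B_0)=\la N,r\ra$.
The element $rs$ acts by $1+2(\kappa+1)$, and exactly one of $\kappa$, $\kappa+1$ is nilpotent. We may assume it is
$\kappa$. The two cosets $rR$, $rsR$ which make up $C(B_0)\setminus N$ are thus not conjugate, so each is invariant.
Hence $\ker\kappa$ is a nonzero invariant subspace of $\bar R/\bar R^2$.

It follows that $r$ fixes some $v\in\bar R$ of order $4$ whose square is invariant. Then $[v,r]\in B_0$, and
$[v^2,r]=[v,r]^2\in T$ because $B_0/T$ is elementary. So $[v^2,\la R,r\ra]\leq\{\pm1\}$.
As $|\la R,r\ra:B_0|=32$, this contradicts Corollary \ref{small}(2).
\end{proof}

\subsection{Proof of Theorem \ref{two}}
Put $V=N/B_0\simeq\F_2^5$. We reach a contradiction in each of three cases.

\smallskip
{\it Case 1: $N'\leq Z$.}
The two members $\lambda_\pm$ of $Y_Z$, with $\lambda_\pm(z)=\pm1$, give two forms on $V$.
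By Lemma \ref{elementary} their radicals are spanned by vectors $s_\pm\notin\bar R$, and $E$ permutes these two vectors.
They are distinct, since $[k,s_\pm]=\pm z$. They commute, since $[s_+,s_-]$ is killed by both characters.
Each of the groups $[s_\pm,V]$ has order $2$, so the vectors commuting with both $s_+$ and $s_-$ form a subspace of
dimension at least $3$. The pre-image of $\la s_+,s_-\ra$ lies in $\cA_{16}$ and contradicts Lemma \ref{basic}(1).

\smallskip
In the remaining cases $N'\not\leq Z$. Then $\Omega(B_0)\neq\Omega(Z)$, so $B_0/T$ is a four-group.
Choose $r\in E_\lambda\setminus N$.

\smallskip
{\it Case 2: $D=C(B_0)$ is larger than $N$.}
Then $|E:D|=4$, so $D$ contains $E_\lambda$ and $D=\la N,r\ra$.
By Lemmas \ref{squares} and \ref{step}(3) we may assume that $r^2\in B_0$.
Suppose that $r$ acts nontrivially on $V$. Then $[V,r]=[V,D]$ contains an invariant involution $u=[v,r]$.
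Modulo $B_0$ we have $u=(vr)^2$, so $u$ commutes in $E$ with $vr$. It also commutes in $E$ with each $w\in V$ which is
fixed by $r$, because $[w,vr]\in B_0$ gives $[w,(vr)^2]=[w^2,vr]=1$.
There are at least $8$ such vectors $w$, and this contradicts Corollary \ref{small}(2).

Hence $D/B_0\simeq\F_2^6$. On this space let $\beta$ be the invariant form given by the commutator modulo $Z$, and
let $\omega$ be the form given by a member of $Y_{B_0}$. Then $\omega+\beta$ is given by another member of $Y_{B_0}$,
so some element of $E$ carries $\omega$ to $\omega+\beta$.
The polynomial $\Pf(\omega+\eta\beta)\in\F_2[\eta]$ is thus invariant under $\eta\mapsto\eta+1$, and so its degree is
not $3$. This means that $\beta$ is degenerate. An invariant involution $u$ in its radical satisfies
$[u,D]\leq\Omega(Z)$. As $|D:B_0|=64$ and $|\Omega(Z)|=4$, this again contradicts Corollary \ref{small}(2).

\smallskip
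{\it Case 3: $C(B_0)=N$.}
Now $E/N$ has order $8$ and is faithful and transitive on $Y_{B_0}$, so it is dihedral.
By Lemma \ref{clifford}(3),
\begin{equation}\label{fixed}
\text{if $x\notin N$ fixes a member of $Y_{B_0}$, then } C_{B_0/T}(x)=Z/T.
\end{equation}
Let $\beta\neq0$ be the commutator form of $V$ modulo $Z$. It vanishes on $H/B_0$, and $k$ lies in its radical.
Suppose that $\beta$ has rank $4$. Then it puts $F$ and $N/H$ in duality.
As $r$ centralizes $N/H\simeq\Omega(Z)$, it centralizes $F$.
For $y\in H$, the image of $[y,h]$ in $B_0/T$ depends only on $yB$ and $hH$, so it is fixed by $r$.
By \eqref{fixed} we get $\beta(F,h)=0$, which contradicts the duality.

So the radical of $\beta$ has dimension $3$. The commutators on it lie in $\Omega(Z)\simeq\F_2^2$, and by
Lemma \ref{linear}(1) it contains an invariant isotropic plane. We obtain $A\in\cA_{16}$ with
$$B_0<A<N,\qquad [A,N]\leq Z.$$
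Let $\mu\in Y_A$ and $S=E_\mu/A$. Every $x\in S$ with $[A,x]\leq Z$ defines
$$\phi_x\in\Hom(A/Z,Z/T),\qquad \phi_x(y)=[y,x].$$
If $x\neq1$, then $\phi_x$ is nonzero, and it is not invariant. For otherwise its kernel in $A$ would be a member
of $\cA_8$, centralized by $x$ by Lemma \ref{clifford}(3), contrary to Corollary \ref{small}(1).

The $N$-orbit of $\mu$ has at most $|A:B_0|=4$ points, while $|N:A|=8$. So there is $1\neq x_0\in S\cap(N/A)$.
The linear form $\phi_{x_0}$ on $A/B_0\simeq\F_2^2$ is fixed by the abelian group $S$.
There is also a nonzero invariant linear form on $A/B_0$, necessarily a different one. Hence $S$ centralizes $A/B_0$.
For $x\in E_\mu\setminus N$, the subgroup $[A,x]$ thus lies in $B_0$, and it is inverted by $x$ by \eqref{inverts}.
By \eqref{fixed} it lies in $Z$. So $[A,E_\mu]\leq Z$, and $x\mapsto\phi_x$ embeds $S$ as a plane in
$\Hom(A/Z,Z/T)$ which contains no nonzero invariant vector.

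If $E_\mu\leq N$, this plane is $\Hom(A/B_0,Z/T)$, which does contain such a vector.
Otherwise $E_\mu N/N$ is a point stabilizer in the dihedral group $E/N$, and its normal closure has index $2$.
Then $E$ acts on $A/Z$ through a group of order at most $2$.
Since $\Hom(A/Z,Z/T)$ has dimension at most $3$, its invariant vectors form a subspace of codimension at most $1$,
and this subspace meets every plane nontrivially. This contradiction completes the proof. \qed

\section{Examples}\label{ex}

As in \cite[\S4]{BGM}, the examples are semidirect products of a symplectic abelian group with an abelian group of
isometries. The commutativity of a normal isotropic subgroup imposes a quadratic condition on the isometries involved
in it; compare the Lie algebra examples in \cite{BC}. The small primes are reached by allowing the symplectic group to
have exponent larger than $p$.

\begin{lemma}\label{semi}
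Let $V$ be a finite abelian group with a non-degenerate bimultiplicative cocycle $c_V$, and let $S$ be a group of
central type which acts on $V$ preserving $c_V$. Assume that
\begin{equation}\label{nonquad}
(s-1)^2V\neq0\quad\text{for all } 1\neq s\in S.
\end{equation}
Then $G=V\rtimes S$ has a non-degenerate class all of whose normal isotropic subgroups have order at most $\sqrt{|V|}$.
\end{lemma}

\begin{proof}
For a normalized $\gamma\in Z^2(S,\C^*)$, define $c\in Z^2(G,\C^*)$ by
$$c(vs,v's')=c_V(v,s(v'))\,\gamma(s,s').$$
Each $s$ acts on the matrix algebra $\C^{c_V}V$ as conjugation by a unit $M_s$, which we choose independently of
$\gamma$, with $M_1=1$. Then $M_sM_{s'}=\delta(s,s')M_{ss'}$ for some $\delta\in Z^2(S,\C^*)$.
The elements $M_s^{-1}U_s$ of $\C^cG$ centralize $\C^{c_V}V$ and multiply according to $\gamma\delta^{-1}$. Hence
$$\C^cG\simeq\C^{c_V}V\otimes\C^{\gamma\delta^{-1}}S.$$
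Choose $\gamma$ so that $\gamma\delta^{-1}$ is non-degenerate. Then $c$ is non-degenerate.

Let $L$ be a normal isotropic subgroup, and let $vs\in L$. By normality $L$ contains $(s-1)V$.
As $L$ is abelian, $(s-1)^2V=0$, and so $s=1$. Thus $L$ is an isotropic subgroup of $V$, and $|L|\leq\sqrt{|V|}$.
\end{proof}

\subsection{Proof of Proposition \ref{examples}(1)}
Let $\zeta$ be a primitive $p$-th root of unity. As $p$ is odd, $\pi=\zeta-\zeta^{-1}$ generates the prime ideal of
$\Z[\zeta]$ above $p$. The ring $\cO=\Z[\zeta]/(\pi^4)$ has order $p^4$, and it is the direct sum of the two eigenspaces
$\cO^{\pm}$ of complex conjugation. Its unique minimal ideal $\pi^3\cO=\Z\pi^3$ lies in $\cO^-$.
Choose an additive character $\psi$ of $\cO$ which is trivial on $\cO^+$ and nontrivial on $\pi^3\cO$. Then
$$\omega(u,v)=\psi\Big(\sum_{i=1}^du_i\bar v_i\Big)$$
is a non-degenerate alternating form on $\cO^d$. It is preserved by the coordinatewise action of
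$S=\la\zeta\ra^d$, which is of central type because $d$ is even. The subgroup
$$I=\Big\{u\in(\pi^3\cO)^d\ \Big|\ \sum_iu_i=0\Big\}$$
is isotropic of order $p^{d-1}$, and $S$ fixes it pointwise.
So $V=I^\perp/I$ is a symplectic $S$-module of order $p^{2d+2}$.
The cocycle $c_V=\omega$ is non-degenerate, since its commutator form is $\omega^2$ and $p$ is odd.

The vector $e=(1,\dots,1)$ lies in $I^\perp$. For $s\neq1$, some coordinate of $(s-1)^2e$ is a unit multiple of $\pi^2$,
so $(s-1)^2e\notin I$. Thus \eqref{nonquad} holds, and Lemma \ref{semi} applies with $|G|=p^{3d+2}$. \qed

\subsection{Proof of Proposition \ref{examples}(2)}
Let $S=\{\pm1\}^d$ act coordinatewise on
$$M=\{u\in(\Z/8\Z)^d\mid u_1\equiv\dots\equiv u_d \bmod 2\},$$
a group of order $2^{2d+1}$. On $V=M\times\check M$, the cocycle $c_V((u,\chi),(u',\chi'))=\chi(u')$ is non-degenerate and
$S$-invariant. For $s\neq1$, some coordinate of $(s-1)^2(1,\dots,1)$ equals $4$.
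Thus \eqref{nonquad} holds, and Lemma \ref{semi} applies with $|G|=2^{5d+2}$. \qed

\subsection{Proof of Theorem \ref{main}}
A twisted group algebra of a nilpotent group is the tensor product of the twisted group algebras of its Sylow
subgroups. So a non-degenerate class restricts to non-degenerate classes on these subgroups, and a product of normal
Lagrangians of the Sylow subgroups is a normal Lagrangian.
If (2) holds, such Lagrangians exist by Theorem \ref{two} for the prime $2$, and by \cite[Theorem 1.9]{BGM} for the
odd primes.

If (2) fails, then $n=p^4m$ with $p$ odd, or $n=2^6m$. Take the corresponding pair $(V,S)$ above with $d=2$, and replace
$V$ by $V\times\Z_m^2$, with the trivial action and the standard non-degenerate cocycle on the second factor.
Lemma \ref{semi} gives a non-degenerate class over a nilpotent group of order $n^2$ whose normal isotropic subgroups
have order at most $n/\sqrt{|S|}<n$. \qed

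\end{document}
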